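\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjectureA}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\bf Cycles covering one part of a tough bipartite graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
\small\noindent{\bf Abstract:} A bipartite graph $G=(X,Y;E)$ is
$\tau$-tough on $X$ if $|W|\geq\tau c$ whenever $G-W$ has $c\geq2$
components meeting $X$. If some cycle contains $X$, then $G$ is $1$-tough
on $X$. We prove the converse up to a constant factor: there is an absolute
constant $\tau_0$ such that $G$ has a cycle containing $X$ whenever it is
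$\tau_0$-tough on $X$ and $|X|\geq2$. Equivalently, every sufficiently tough
hypergraph, with no restriction on its edge sizes, has a hamiltonian Berge
cycle. This extends the recently proved toughness conjecture of Chv\'atal
from graphs to hypergraphs. It also shows that the double Hall conjecture of
Salia and the super-pancyclicity conjecture of Kostochka, Lavrov, Luo and
Zirlin are true up to a constant factor. Our main tool reduces the problem to
the case of graphs: in a sufficiently tough hypergraph, one can choose a pair
from each edge so that the chosen pairs form a $t$-tough graph.
\end{minipage}
\end{center}

\section{Introduction}

All graphs in this paper are finite and simple. A cycle in a bipartite graph
$G=(X,Y;E)$ has length at most $2|X|$, with equality exactly when it contains
all of $X$. Conditions that force such a cycle are a basic tool for extremal
problems on bipartite graphs. If $G$ is the incidence graph of a hypergraph
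on $X$, these cycles are its hamiltonian Berge cycles. The classical result
on the subject is the following.

\begin{thm}[Jackson \cite{J81}]\label{Thm-Jackson}
Let $G=(X,Y;E)$ be a bipartite graph in which every vertex of $X$ has degree
at least $\delta$. If $2\leq|X|\leq\delta$ and $|Y|\leq2\delta-2$, then $G$
has a cycle containing $X$.
\end{thm}

Li and Ning \cite{LN21} used this theorem, together with results from
\cite{J85}, to determine the bipartite Tur\'an numbers of large even cycles.
The bound on $|Y|$ has been relaxed for $2$-connected graphs \cite{KLZ20},
for $3$-connected graphs \cite{KLLZ22}, and recently for $k$-connected graphs
\cite{kconn}. All these results assume that $\delta\geq|X|$. Their extremal
examples fail for a common reason: deleting a few vertices leaves too many
components that meet $X$.

It is natural to ask whether this is essentially the only obstruction, in
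sparse graphs as well as in dense ones. For $W\subseteq V(G)$, let
$\omega_X(G-W)$ be the number of components of $G-W$ that meet $X$. We say
that $G$ is \emph{$\tau$-tough on $X$} if
$$
|W|\geq\tau\cdot\omega_X(G-W)\quad\mbox{for every }W\subseteq V(G)
\mbox{ with }\omega_X(G-W)\geq2.
$$
A graph with a cycle containing $X$ is $1$-tough on $X$. Our main result
answers the question.

\begin{thm}\label{Thm-main}
There is a positive integer $\tau_0$ with the following property. If a
bipartite graph $G=(X,Y;E)$ with $|X|\geq2$ is $\tau_0$-tough on $X$, then $G$
has a cycle containing $X$.
\end{thm}

Nothing is assumed about the degrees or about the ratio $|Y|/|X|$. In terms of
hypergraphs, a hamiltonian Berge cycle exists provided that one must delete at
least $\tau_0c$ vertices and edges to leave $c\geq2$ components. Here deleting
a vertex only shrinks the edges that contain it.

Recall that a graph $H$ is \emph{$t$-tough} if $|S|\geq tc$ whenever $H-S$ has
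$c\geq2$ components. The following statement was conjectured by Chv\'atal
\cite{C73} in 1973, and was proved in a recent preprint.

\begin{thm}[\cite{tough}]\label{Thm-Chvatal}
There is a constant $t_0$ such that every $t_0$-tough graph on at least three
vertices is hamiltonian.
\end{thm}

This is the special case of Theorem \ref{Thm-main} in which every vertex of
$Y$ has degree two. Indeed, take a $\tau$-tough graph $H$ of order $n$, and
replace each edge by $\lceil\tau n\rceil$ paths of length two. The resulting
bipartite graph is $\tau$-tough on $V(H)$. In particular, the examples of
Bauer, Broersma and Veldman \cite{BBV00} show that Theorem \ref{Thm-main} is
false with any constant smaller than $9/4$, so a constant factor cannot be
avoided.

Our motivation comes from two conjectures that seek to replace Jackson's
degree condition by a condition of Hall type. For $S\subseteq X$, let $N^2(S)$
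be the set of vertices of $Y$ with at least two neighbours in $S$. A cycle $C$
with $V(C)\cap X=S$ can exist only if $|N^2(S)|\geq|S|$.

\begin{conjectureA}[Kostochka, Lavrov, Luo and Zirlin \cite{KLLZ21}]\label{Conj-KLLZ}
Suppose that $|N^2(S)|\geq|S|$ and $G[S\cup N^2(S)]$ is $2$-connected for
every $S\subseteq X$ with $|S|\geq3$. Then for every such $S$, there is a
cycle $C$ with $V(C)\cap X=S$.
\end{conjectureA}

\begin{conjectureA}[Salia \cite{S21}]\label{Conj-Salia}
Suppose that $|X|\geq2$ and $|N^2(S)|\geq|S|$ for every $S\subseteq X$ with
$|S|\geq2$. Then $G$ has a cycle containing $X$.
\end{conjectureA}

Conjecture \ref{Conj-KLLZ} implies Conjecture \ref{Conj-Salia}, and it is known
for $|X|\leq7$ \cite{KLLZ21,CLMSV25}. Under the hypothesis of Conjecture
\ref{Conj-Salia}, Bar\'at, Grzesik, Jung, Nagy and P\'alv\"olgyi \cite{BGJNP24}
covered $X$ by disjoint cycles. They obtained a single cycle when all degrees
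in $Y$ are $2$ or $|X|$, and Chen, Lavrov, Ma, Su and Vandenbussche
\cite{CLMSV25} also allowed the degrees $|X|-1$ and $|X|-2$. We do not settle
these conjectures, but we prove both of them up to a constant factor.

\begin{cor}\label{Cor-Hall}
Let $G=(X,Y;E)$ be a bipartite graph such that $|N^2(S)|\geq\tau_0|S|$ for
every $S\subseteq X$ with $|S|\geq2$. Then for every such $S$, there is a cycle
$C$ with $V(C)\cap X=S$. In particular, $G$ has cycles of all even lengths
between $4$ and $2|X|$.
\end{cor}

Let $p(G)$ be the least number of vertex-disjoint paths that cover $X$. Lavrov
and Vandenbussche \cite{LV23} conjectured that
$p(G)\leq\max_{S\subseteq X}(|S|-|N^2(S)|)$. We obtain the following
approximate min--max formula.

\begin{cor}\label{Cor-paths}
Let $G=(X,Y;E)$ be a bipartite graph with $X\neq\emptyset$. Then
$$
\max_{W\subseteq V(G)}\big(\omega_X(G-W)-|W|\big)\leq p(G)\leq
\max_{W\subseteq V(G)}\big(\tau_0\,\omega_X(G-W)-|W|\big).
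$$
In particular, $p(G)\leq\max_{S\subseteq X}(\tau_0|S|-|N^2(S)|)$.
\end{cor}

We deduce Theorem \ref{Thm-main} from Theorem \ref{Thm-Chvatal}. It is not
enough to join two vertices of $X$ whenever they have a common neighbour,
because a Hamilton cycle in that graph may use one vertex of $Y$ many times.
We therefore call a graph $H$ with vertex set $X$ a \emph{trimming} of $G$ if
there is an injection from $E(H)$ to $Y$ that sends each edge to a common
neighbour of its ends. A theorem of Lov\'asz \cite{L70} (see also \cite{FKK03})
characterizes the hypergraphs that can be trimmed to a spanning tree. Our main
tool is an approximate analogue for toughness. Its proof does not use Theorem
\ref{Thm-Chvatal}.

\begin{thm}\label{Thm-trim}
For every $t\geq1$ there is $\tau=2^{O(t)}$ such that every bipartite graph
$G=(X,Y;E)$ that is $\tau$-tough on $X$ has a $t$-tough trimming.
\end{thm}

The trimming $H$ will be the union of two graphs, which control the large and
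the small components of $H-S$, respectively. The first is rigid in
$\mathbb{R}^d$ and has maximum degree $O(d)$. Rigidity forces about $d^2/2$
edges to leave each large component, so there are $O(|S|/d)$ of them. In the
second graph, every independent set expands. We construct it fractionally, and
then round by repeated halving with the local lemma.

Several of the techniques are borrowed. Rigid subgraphs were used to obtain
highly connected ones by Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi
\cite{GJKV25}. Applying the local lemma to connected sets is an idea of Bilu
and Linial \cite{BL06}, and Feige \cite{F08} rounded fractional allocations by
iterating the local lemma. Our intersection of three independent random sets
is in the spirit of dependent random choice.

We fix some notation. For a graph $H$ and $Q\subseteq V(H)$, we write $N_H(Q)$
for the set of vertices outside $Q$ with a neighbour in $Q$. A \emph{link} of
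$G=(X,Y;E)$ is a path $xyx'$ with $y\in Y$. Its \emph{ends} are $x$ and $x'$,
and its \emph{colour} is $y$. We refer to the vertices of $Y$ as colours, and
regard a set of links as a multigraph on $X$. The set is \emph{rainbow} if its
colours are distinct. Thus the underlying graph of a rainbow set is a
trimming. For a vector $\xi$ and a set $A$, we put
$\xi(A)=\sum_{e\in A}\xi(e)$.

Section 2 is devoted to Theorem \ref{Thm-trim}. Subsection 2.1 contains the
lemmas on rigidity and rounding, and Subsection 2.2 contains the proof. In
Section 3 we derive Theorem \ref{Thm-main} and the two corollaries.

\section{Proof of Theorem \ref{Thm-trim}}

\subsection{Preliminaries for proving Theorem \ref{Thm-trim}}

Let $d\geq2$ and $n=|X|\geq d$. The generic $d$-dimensional rigidity matroid
is a matroid on the pairs of $X$. The only property we need from its
definition is that the set of all pairs of a set $Q\subseteq X$ with
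$|Q|\geq d$ has rank
\begin{equation}\label{Eq-rank}
d|Q|-\binom{d+1}{2};
\end{equation}
see \cite{W96}. In particular, the matroid has rank $r=dn-\binom{d+1}{2}$, and
the pairs of any set $Q$ have rank at most $d|Q|$. We also need the following
theorem.

\begin{lem}[Vill\'anyi \cite{V25}]\label{Lem-Villanyi}
Every $d(d+1)$-connected graph $H$ is rigid in $\mathbb{R}^d$, that is, $E(H)$
has rank $d|V(H)|-\binom{d+1}{2}$.
\end{lem}

We transfer the rigidity matroid to the links of $G$ by identifying each link
with its pair of ends, so that links with the same ends are parallel. We
denote this matroid by $\mathcal{R}$. In a tough graph, deleting colours costs
very little rank.

\begin{lem}\label{Lem-deficiency}
Let $\kappa=d(d+1)$, $\sigma\geq4\kappa$ and $n\geq2\kappa$, and let $G$ be
$\sigma$-tough on $X$. For $S\subseteq X$ and $Z\subseteq Y$, the links with no
end in $S$ and with colour outside $Z$ have rank at least
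$$
r-2d|S|-\frac{4d\kappa}{\sigma}|Z|.
$$
In particular, $\mathcal{R}$ has rank $r$.
\end{lem}

\begin{proof}
If $n-|S|\leq\kappa$, then $r\leq dn\leq2d|S|$ and there is nothing to prove.
So let $n-|S|>\kappa$. Let $H$ be the graph on $X\setminus S$ formed by the
links in question, and put $z=|S|+|Z|$. A \emph{fragment} is a nonempty set
$Q\subseteq V(H)$ with $|N_H(Q)|<\kappa$ and $Q\cup N_H(Q)\neq V(H)$. Let $T$
be a minimal set that meets every fragment. We first show that
\begin{equation}\label{Eq-T}
|T|\leq4\kappa z/\sigma.
\end{equation}

We may assume that $T\neq\emptyset$. For a fragment $Q$, deleting
$S\cup Z\cup N_H(Q)$ from $G$ leaves at least two components meeting $X$. Hence
$z+\kappa\geq2\sigma$, and so $z\geq\sigma$. By minimality, each $v\in T$ lies
in a fragment $Q_v$ with $Q_v\cap T=\{v\}$. Draw an arc from $v$ to every vertex
of $T\cap N_H(Q_v)$. All out-degrees are less than $\kappa$, so the underlying
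graph of this digraph is $2\kappa$-colourable. Thus there is a set
$T'\subseteq T$ that spans no arc and has $|T'|\geq|T|/(2\kappa)$. Put
$$
W=S\cup Z\cup\bigcup_{v\in T'}N_H(Q_v).
$$
Then $T'\cap W=\emptyset$. For $v\in T'$, the component of $G-W$ containing $v$
meets $X$ only inside $Q_v$. Therefore $\omega_X(G-W)\geq|T'|$. If $|T'|\geq2$,
then $\sigma|T'|\leq z+\kappa|T'|$, and so $|T'|\leq2z/\sigma$. The last
inequality also holds if $|T'|=1$. This proves (\ref{Eq-T}).

Let $H'$ be obtained from $H$ by making $T$ a clique. If deleting fewer than
$\kappa$ vertices disconnected $H'$, then every remaining component would be a
fragment of $H$, and would therefore meet the clique $T$. This is impossible,
so $H'$ is $\kappa$-connected. By Lemma \ref{Lem-Villanyi}, $E(H')$ has rank
$r-d|S|$. Hence $E(H)$ has rank at least $r-d|S|-d|T|$. The lemma now follows
from (\ref{Eq-T}) and $\sigma\geq4\kappa$.
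\end{proof}

The next lemma is a weak form of a theorem of Kir\'aly, Lau and Singh
\cite{KLS12}. We include its short proof.

\begin{lem}\label{Lem-round}
Let $\xi$ be a convex combination of bases of a matroid with ground set
$\Omega$. Let $\mathcal{A}$ be a family of subsets of $\Omega$ such that every
element lies in at most three of them. Then there is a base $B$ with
$|B\cap A|\leq\xi(A)+6$ for all $A\in\mathcal{A}$.
\end{lem}

\begin{proof}
We use induction on $|\Omega|+|\mathcal{A}|$; the case $\Omega=\emptyset$ is
trivial. The base polytope is defined by $\zeta\geq0$, $\zeta(F)\leq\rk(F)$ for
all $F\subseteq\Omega$, and $\zeta(\Omega)=\rk(\Omega)$. Add the constraints
$\zeta(A)\leq\xi(A)$ for $A\in\mathcal{A}$, and let $\zeta$ be a vertex of the
resulting polytope. If $\zeta(e)=0$ or $\zeta(e)=1$ for some $e$, then delete or
contract $e$, respectively, and apply induction to the restriction of $\zeta$.

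Suppose that no coordinate of $\zeta$ is an integer. By the usual uncrossing
argument, the rank constraints that are tight at $\zeta$ are spanned by a chain
of tight sets. The first set of the chain, and each difference of consecutive
sets, has integer weight and so has at least two elements. Hence the chain has
at most $|\Omega|/2$ members. Since $\zeta$ is a vertex, it follows that
$|\mathcal{A}|\geq|\Omega|/2$. Thus some $A\in\mathcal{A}$ has at most six
elements. Every base satisfies the conclusion for this $A$, so we remove it
from $\mathcal{A}$ and apply induction.
\end{proof}

Our second rounding lemma halves a set while nearly halving each of many
prescribed subsets.

\begin{lem}\label{Lem-halve}
Let $\Gamma$ be a finite set partitioned into blocks of size at most two, and
let $0<\delta\leq1$. Let $\mathcal{A}$ be a finite family of nonempty subsets
of $\Gamma$ such that
$$
\sum_{A\in\mathcal{A}:\,e\in A}\exp(-\delta^2|A|/8)\leq\delta^2/32
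\quad\mbox{for every }e\in\Gamma.
$$
Then there is $\Gamma'\subseteq\Gamma$, with at most one element in each block,
such that
$$
(1-\delta)\frac{|A|}{2}\leq|A\cap\Gamma'|\leq(1+\delta)\frac{|A|}{2}
\quad\mbox{for every }A\in\mathcal{A}.
$$
\end{lem}

\begin{proof}
Choose one element uniformly at random from each block of size two, and keep
the element of each block of size one with probability $1/2$. All choices are
independent. Put $x_A=\exp(-\delta^2|A|/8)$, so that $x_A\leq1/32$. The number
$|A\cap\Gamma'|$ is a sum of at most $|A|$ independent variables with values in
$[0,1]$, and its mean is $|A|/2$. By Hoeffding's inequality, the conclusion
fails for $A$ with probability at most $2x_A^4\leq x_A^2$.

This event is mutually independent of the events for the sets $A'$ that meet
no block met by $A$. The blocks met by $A$ have at most $2|A|$ elements in
total. So, with $A'$ ranging over the sets that meet one of these blocks,
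$$
\prod_{A'}(1-x_{A'})\geq\exp\Big(-2\sum_{A'}x_{A'}\Big)
\geq\exp\big(-4|A|\delta^2/32\big)=x_A.
$$
The Lov\'asz local lemma (see \cite[Lemma 5.1.1]{AS08}) completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-trim}}

We choose the constants in the following order. Put $d=\lceil109t\rceil$,
$\kappa=d(d+1)$ and $s=2d$. Let $K$ be the least power of $2$ with
$K\geq2^{24}(s+1)$, and define $k_0$, $q$, $\Delta$ and $c$ by
$$
2^{k_0}=128K,\qquad q=2^{21}4^{k_0},\qquad\Delta=48dq,\qquad
c=\tfrac12\exp(-8s).
$$
Let $\sigma$ be the least integer with
\begin{equation}\label{Eq-sigma}
\sigma>\max\Big\{84d\kappa q,\ 4c^{-3}\big(5s(\Delta+1)+2^{17}c^{-6}K^2\big)\Big\},
\end{equation}
and put $\tau=\sigma^2$. Then $\tau=2^{O(t)}$.

Let $G=(X,Y;E)$ be $\tau$-tough on $X$, and let $n=|X|$. Two vertices of $X$
can be separated by deleting the rest of $X$ and their common neighbours. So
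they have at least $2\tau-n$ common neighbours. If $n\leq\sigma$, this is at
least $\binom n2$, and a greedy choice shows that the complete graph on $X$ is
a trimming. We may therefore assume that $n>\sigma$. From now on we only use
that $G$ is $\sigma$-tough on $X$.

We begin by setting aside many bases of $\mathcal{R}$. Just one base will be
used in the end.

\begin{claim}\label{Claim-D}
There is a rainbow set $D$ of links which is the union of $q$ disjoint bases of
$\mathcal{R}$, and in which every vertex of $X$ has degree at most $\Delta$.
\end{claim}

\begin{proof}
Put $\theta=4d\kappa/\sigma$. Take any nonnegative weights $a$ on $X$ and $b$ on
$Y$, and give the link $xyx'$ the cost $a(x)+b(y)+a(x')$. For $w>0$, let
$S_w=\{x:a(x)>w/3\}$ and $Z_w=\{y:b(y)>w/3\}$. Every link avoiding $S_w$ and
$Z_w$ has cost at most $w$. By Lemma \ref{Lem-deficiency}, the base found by the
greedy algorithm has at most $2d|S_w|+\theta|Z_w|$ links of cost greater than
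$w$. Its total cost is therefore at most
$$
\int_0^\infty\big(2d|S_w|+\theta|Z_w|\big)\,dw=6d\,a(X)+3\theta\,b(Y).
$$
As $a$ and $b$ are arbitrary, the separation theorem gives a convex combination
$\xi$ of bases in which the links at each vertex of $X$ have total weight at
most $6d$, and the links of each colour have total weight at most $3\theta$.
Note that $3\theta\leq1/(7q)$ by (\ref{Eq-sigma}).

Apply Lemma \ref{Lem-round} to the direct sum of $7q$ copies of $\mathcal{R}$,
with $\xi$ on each copy. The family $\mathcal{A}$ has one set for each
$x\in X$, consisting of all copies of links with end $x$, and one set for each
$y\in Y$, consisting of all copies of links of colour $y$. We obtain $7q$ bases.
In their disjoint union $\Omega$, every colour occurs at most $7$ times, and
every vertex has degree at most $42dq+6\leq\Delta$.

Split these bases into $q$ groups of seven. Let $\mathcal{M}_1$ be the direct
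sum, over the groups, of the rigidity matroids on their links. Let
$\mathcal{M}_2$ be the matroid on $\Omega$ whose independent sets are the
rainbow sets. In both matroids, $\Omega$ is a union of seven independent sets.
Hence
$$
\rk_1(A)+\rk_2(\Omega\setminus A)\geq|\Omega|/7=qr
\quad\mbox{for every }A\subseteq\Omega.
$$
By the matroid intersection theorem \cite{E70}, there is a common independent
set $D$ of size $qr$. It is rainbow, and it consists of one base from each
group.
\end{proof}

Fix $D$, and let $Y_D$ be the set of its colours. We next construct the graph
in which independent sets expand. An \emph{arc} is a link with a direction,
from its \emph{tail} to its \emph{head}, together with an integer $k\geq0$
called its \emph{class}. We impose one restriction:
\begin{center}
\emph{an arc whose colour lies in $Y_D$ must have class $k_0$.}
\end{center}
A \emph{packing} is a rainbow set of arcs in which, for every $k$, each vertex
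is an end of at most $4^k$ arcs of class $k$.

Let $I,N\subseteq X$ be disjoint. An arc \emph{escapes} $(I,N)$ if its tail is
in $I$ and its head is not in $N$; the head may lie in $I$. For a finite
multiset $\Gamma$ of arcs, put
$$
F_\Gamma(I,N)=\sum_{k\geq0}2^{-k}\cdot
\big|\{e\in\Gamma:e\mbox{ has class }k\mbox{ and escapes }(I,N)\}\big|.
$$
We call $(I,N)$ a \emph{test pair} if $I\neq\emptyset$ and $|N|\leq s|I|$.

\begin{claim}\label{Claim-fractional}
There are a power of two $m_0$ and packings $\Gamma_1,\ldots,\Gamma_{m_0}$, not
necessarily distinct, such that
$\sum_{i}F_{\Gamma_i}(I,N)\geq m_0K|I|$ for every test pair $(I,N)$.
\end{claim}

\begin{proof}
It suffices to find a convex combination of the vectors $F_\Gamma$, where
$\Gamma$ is a packing, that exceeds $K|I|$ at every test pair. Its coefficients
can then be perturbed to dyadic rationals. Suppose that there is no such
combination. By the separation theorem, there are weights $\eta(I,N)\geq0$ on
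the test pairs, not all zero, such that every packing $\Gamma$ satisfies
\begin{equation}\label{Eq-dual}
\sum_{(I,N)}\eta(I,N)F_\Gamma(I,N)\leq KU,\qquad\mbox{where }
U=\sum_{(I,N)}\eta(I,N)|I|>0.
\end{equation}
For distinct $x,z\in X$, define
$$
u(x)=\sum_{x\in I}\eta(I,N),\qquad v(z)=\sum_{z\in N}\eta(I,N),\qquad
f(x,z)=\sum_{x\in I,\ z\notin N}\eta(I,N),
$$
where the sums are over test pairs. Then $u(X)=U$, $v(X)\leq sU$ and
$$
u(x)-v(z)\leq f(x,z)\leq u(x).
$$
Give an arc of class $k$ from $x$ to $z$ the \emph{value} $2^{-k}f(x,z)$. Then
(\ref{Eq-dual}) says that every packing has total value at most $KU$. We shall
use this to find a set that violates the toughness of $G$.

\smallskip\noindent\emph{Step 1: Prices.}
Choose $k^*\geq k_0$ so that $2^{k^*}\geq128Ku(x)/f(x,z)$ whenever $f(x,z)>0$.
Among the packings with no class greater than $k^*$, let $\Gamma$ have maximum
total value. Let $p(y)$ be the value of the arc of colour $y$ in $\Gamma$, or
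$0$ if there is none. If $x$ is an end of exactly $4^k$ arcs of class $k$ in
$\Gamma$, let $h_k(x)$ be the least of their values; otherwise put $h_k(x)=0$.
Set $h(x)=\sum_k4^kh_k(x)$. Then
\begin{equation}\label{Eq-budget}
p(Y)\leq KU\qquad\mbox{and}\qquad h(X)\leq2KU.
\end{equation}
Consider any arc of class $k\leq k^*$ and colour $y$ from $x$ to $z$. We can
insert it into $\Gamma$ after removing arcs of total value at most
$p(y)+h_k(x)+h_k(z)$. By maximality,
\begin{equation}\label{Eq-price}
2^{-k}f(x,z)\leq p(y)+4^{-k}\big(h(x)+h(z)\big).
\end{equation}

\smallskip\noindent\emph{Step 2: Scales.}
Below, $\lambda$ ranges over the numbers $2^i$ with $i\in\mathbb{Z}$. We often
use that $\sum_{\lambda\leq a}\lambda\leq2a$ for $a\geq0$. Define
\begin{align*}
A_\lambda&=\{x\in X:\lambda\leq u(x)<2\lambda,\ v(x)\leq4s\,u(x),\ h(x)\leq8Ku(x)\},\\
M_\lambda&=\{z\in X:v(z)\geq\lambda/2\mbox{ or }h(z)\geq16K\lambda\},\\
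P_\lambda&=\{y\in Y:p(y)\geq\lambda/(512K)\}.
\end{align*}
The vertices with $v(x)>4s\,u(x)$ have total $u$-weight at most $U/4$, and so do
those with $h(x)>8Ku(x)$. Using this and (\ref{Eq-budget}), we get
\begin{equation}\label{Eq-scales}
\sum_\lambda\lambda|A_\lambda|\geq\frac U4,\qquad
\sum_\lambda\lambda|M_\lambda|\leq5sU,\qquad
\sum_\lambda\lambda|P_\lambda|\leq2^{10}K^2U.
\end{equation}
For the second bound, the sum is at most $4v(X)+h(X)/(8K)\leq4sU+U/4$.

Suppose that a colour $y$ is adjacent to $x\in A_\lambda$ and to another vertex
$z\notin M_\lambda$. Then $f(x,z)\geq\lambda/2$ and $h(x)+h(z)\leq32K\lambda$.
Class $k_0$ is permitted for every colour, so (\ref{Eq-price}) gives
$$
p(y)\geq2^{-k_0}\lambda\big(\tfrac12-32K\cdot2^{-k_0}\big)=\frac{\lambda}{512K}.
$$
We have shown the following.
\begin{equation}\label{Eq-cheap}
\begin{minipage}{105mm}
If $y\notin P_\lambda$ is adjacent to $x\in A_\lambda$, then all other
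neighbours of $y$ lie in $M_\lambda$.
\end{minipage}
\end{equation}

\smallskip\noindent\emph{Step 3: A random subset of $A_\lambda$.}
Select each test pair independently with probability
$1-\exp(-\eta(I,N)/\lambda)$. Let $J$ be the set of vertices of $A_\lambda$ that
lie in $I$ for at least one selected pair, and lie in $N$ for no selected pair.
Since $I$ and $N$ are always disjoint, every $x\in A_\lambda$ satisfies
$$
\Prob(x\in J)=\big(1-\exp(-u(x)/\lambda)\big)\exp(-v(x)/\lambda)\geq c.
$$
If $x,z\in J$ are distinct, then some selected pair has $x\in I$ and
$z\notin N$. Hence
\begin{equation}\label{Eq-pair}
\Prob(x,z\in J)\leq f(x,z)/\lambda.
\end{equation}
Let $S_\lambda$ be the intersection of three independent copies of $J$. Then
$\Ex|S_\lambda|\geq c^3|A_\lambda|$. Let
$Z_\lambda=N^2(S_\lambda)\setminus Y_D$. We claim that
\begin{equation}\label{Eq-Z}
\sum_\lambda\lambda\,\Ex|Z_\lambda|\leq2^{16}c^{-6}K^2U.
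\end{equation}

Fix a colour $y\notin Y_D$, and let $j$ be its number of neighbours in
$A_\lambda$. Let $g=g_\lambda(y)$ be the maximum of $f(x,z)/\lambda$ over
distinct neighbours $x,z\in A_\lambda$ of $y$, with $g=0$ if $j\leq1$. Note that
$g<2$. If $j\leq2/c$, then (\ref{Eq-pair}) gives
$\Prob(y\in Z_\lambda)\leq\binom j2g^3\leq2c^{-2}g^3$. If $j>2/c$, let $\zeta$
be the number of neighbours of $y$ in $J$. Then $\Ex\zeta\geq cj>2$, and so
$$
\Ex[\zeta(\zeta-1)]\geq(\Ex\zeta)^2-\Ex\zeta\geq c^2j^2/2.
$$
Thus some two neighbours of $y$ both lie in $J$ with probability at least
$c^2/2$, and (\ref{Eq-pair}) gives $g\geq c^2/2$. In either case,
\begin{equation}\label{Eq-cube}
\Prob(y\in Z_\lambda)\leq8c^{-6}g^3.
\end{equation}

Suppose that $g>0$, and that it is attained by $x$ and $z$. Choose $k$ with
$64K/g\leq2^k<128K/g$. Then $0\leq k\leq k^*$, and class $k$ is permitted for
$y$ because $y\notin Y_D$. Since $h(x)+h(z)\leq32K\lambda$, inequality
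(\ref{Eq-price}) gives
$$
p(y)\geq2^{-k}\lambda\big(g-32K\cdot2^{-k}\big)\geq2^{-k}\lambda g/2
\geq\frac{\lambda g^2}{256K}.
$$
With $a=256Kp(y)$, it follows that
$$
\sum_\lambda\lambda\,g_\lambda(y)^3\leq\sum_{\lambda\leq a}8\lambda
+\sum_{\lambda>a}\lambda\Big(\frac a\lambda\Big)^{3/2}\leq16a+4a.
$$
Summing over $y$ and using (\ref{Eq-budget}) and (\ref{Eq-cube}), we obtain
(\ref{Eq-Z}).

\smallskip\noindent\emph{Step 4: Applying toughness.}
Let $Y_\lambda$ be the set of colours of the links of $D$ that have an end in
$M_\lambda$. Then $|Y_\lambda|\leq\Delta|M_\lambda|$. Put
$$
W_\lambda=(M_\lambda\setminus S_\lambda)\cup P_\lambda\cup Y_\lambda\cup Z_\lambda.
$$
Let $x\in S_\lambda$, and let $y\notin W_\lambda$ be a neighbour of $x$. By
(\ref{Eq-cheap}), all other neighbours of $y$ lie in $M_\lambda$. If $y$ were in
$Y_D$, its link in $D$ would have an end in $M_\lambda$, contrary to
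$y\notin Y_\lambda$. So $y\notin Y_D$. As $y\notin Z_\lambda$, no other
neighbour of $y$ lies in $S_\lambda$. Therefore all other neighbours of $y$
lie in $W_\lambda$, and $x$ is the only vertex of $X$ in its component of
$G-W_\lambda$.

We conclude that $|W_\lambda|\geq\sigma|S_\lambda|$. Indeed, this follows from
toughness if $\omega_X(G-W_\lambda)\geq2$. Otherwise either
$S_\lambda=\emptyset$, or $|S_\lambda|=1$ and $|W_\lambda|\geq n-1\geq\sigma$.
Take expectations, multiply by $\lambda$, and sum. By (\ref{Eq-scales}) and
(\ref{Eq-Z}),
$$
\frac{\sigma c^3U}{4}\leq\sum_\lambda\lambda\,\Ex|W_\lambda|
\leq5s(\Delta+1)U+2^{10}K^2U+2^{16}c^{-6}K^2U.
$$
This contradicts (\ref{Eq-sigma}), and proves Claim \ref{Claim-fractional}.
\end{proof}

We now round. An arc of class $k$ has weight $2^{-k}$, whereas the rounding
error in class $k$ will be only linear in $k$. This is why the total error is
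bounded although the degrees need not be.

\begin{claim}\label{Claim-integral}
There is a rainbow set $\Gamma$ of arcs such that every vertex is an end of at
most $q$ arcs of class $k_0$, and $F_\Gamma(I,N)\geq8|I|$ for every test pair
$(I,N)$.
\end{claim}

\begin{proof}
For $m=2,4,8,\ldots$, put $\delta_m=m^{-1/4}/16$. Over these values of $m$ we
have $\sum m^{-1/4}<6$. Hence
\begin{equation}\label{Eq-products}
\prod(1-\delta_m)\geq\tfrac12\qquad\mbox{and}\qquad\prod(1+\delta_m)\leq2.
\end{equation}
Put $b_{m_0}=2^{20}$ and $b_{m/2}=(1+\delta_m)b_m$, so that
$2^{20}\leq b_m\leq2^{21}$ throughout. For $m=m_0,m_0/2,\ldots,1$, we construct
a multiset $\Gamma^{(m)}$ of arcs such that:
\begin{itemize}
\item[(i)] every colour occurs at most $m$ times;
\item[(ii)] for every $k$, each vertex is an end of at most $b_m4^km$ arcs of
class $k$.
\end{itemize}
We start with the disjoint union $\Gamma^{(m_0)}$ of the packings in Claim
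\ref{Claim-fractional}. Copies of an arc are treated as distinct elements.

Suppose that $\Gamma^{(m)}$ is given and $m\geq2$. Split the arcs of each colour
into at most $m/2$ blocks of size at most two. Write
$$
\delta=\delta_m,\qquad\Lambda_k=2^{21}4^km,\qquad L_k=2^{17}(k+1)m^{3/4}.
$$
Let $H_k$ be the graph on $X$ underlying the arcs of class $k$ in
$\Gamma^{(m)}$. Its maximum degree is at most $\Lambda_k$. For every $k$, put
the following sets of arcs into $\mathcal{A}$:
\begin{itemize}
\item[(a)] for each vertex, the set of arcs of class $k$ incident with it,
provided that this set has size at least $L_k$;
\item[(b)] for each pair of disjoint sets $I\neq\emptyset$ and $N$ such that
$H_k[I\cup N]$ is connected, the set of arcs of class $k$ that escape $(I,N)$,
provided that this set has size at least $L_k(|I|+|N|)$.
\end{itemize}

We check the hypothesis of Lemma \ref{Lem-halve}. Put
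$w_k=\exp(-\delta^2L_k/8)$. Since
$$
\frac{\delta^2L_k}{8}=64(k+1)m^{1/4}\geq\ln\big(2^{58}16^km^{5/2}\big)
=\ln\frac{256\Lambda_k^2}{\delta^2},
$$
we have $w_k\leq\delta^2/(256\Lambda_k^2)$. An arc of class $k$ lies in at most
two sets of type (a). If it lies in a set of type (b), then its tail is in $I$.
A given vertex lies in at most $\Lambda_k^{2j}$ connected sets of $j$ vertices
of $H_k$, and each of them can be split into $I$ and $N$ in at most $2^j$ ways.
So the sum in Lemma \ref{Lem-halve} is at most
$$
2w_k+\sum_{j\geq1}\big(2\Lambda_k^2w_k\big)^j
\leq\frac{\delta^2}{128}+\frac{\delta^2}{64}<\frac{\delta^2}{32}.
$$
Let $\Gamma^{(m/2)}$ be the set given by that lemma. It satisfies (i) by the
choice of the blocks. It satisfies (ii) by (a), because
$L_k\leq2^{20}4^km/2$.

Let $I$ and $N$ be any disjoint sets. Let $e_k$ and $e_k'$ be the numbers of
arcs of class $k$ that escape $(I,N)$ in $\Gamma^{(m)}$ and in
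$\Gamma^{(m/2)}$, respectively. The first set of arcs is the disjoint union,
over the vertex sets $Q$ of the components of $H_k[I\cup N]$, of the sets of
arcs of class $k$ that escape $(I\cap Q,N\cap Q)$. Each of these sets either
belongs to $\mathcal{A}$ or has fewer than $L_k|Q|$ elements. Hence
$$
e_k'\geq(1-\delta)\frac{e_k}{2}-\frac{L_k}{2}(|I|+|N|).
$$
Multiply by $2^{-k}$ and sum over $k$. Since $\sum_{k\geq0}2^{-k}(k+1)=4$, we get
$$
\frac{F_{\Gamma^{(m/2)}}(I,N)}{m/2}\geq(1-\delta_m)\frac{F_{\Gamma^{(m)}}(I,N)}{m}
-2^{19}m^{-1/4}(|I|+|N|).
$$

Finally, let $\Gamma=\Gamma^{(1)}$. It is rainbow by (i), and (ii) gives the
bound $2^{21}4^{k_0}=q$ for class $k_0$. Iterating the last inequality and using
(\ref{Eq-products}) and Claim \ref{Claim-fractional}, we find that every test
pair satisfies
$$
F_\Gamma(I,N)\geq\frac K2|I|-6\cdot2^{19}(s+1)|I|\geq\frac K4|I|\geq8|I|.
$$
This proves Claim \ref{Claim-integral}.
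\end{proof}

The sets $D$ and $\Gamma$ may share colours. We resolve this by choosing a base
in $D$ that takes only a few colours from the arcs leaving any one vertex.

\begin{claim}\label{Claim-H}
There is a trimming $H$ of $G$ such that:
\begin{itemize}
\item[(1)] $E(H)$ contains a base $B$ of the rigidity matroid on $X$ with
maximum degree at most $54d$;
\item[(2)] $|N_H(I)|>2d|I|$ for every nonempty independent set $I$ of $H$.
\end{itemize}
\end{claim}

\begin{proof}
The constant vector $\xi=1/q$ on $D$ is a convex combination of bases. For
$x\in X$, let $D_x$ be the set of links of $D$ with end $x$. Let $D_x'$ be the
set of links of $D$ that have the same colour as some arc of $\Gamma$ with tail
$x$. We have $\xi(D_x)\leq\Delta/q=48d$. Every arc with colour in $Y_D$ has class
$k_0$, and $D$ is rainbow, so $|D_x'|\leq q$ and $\xi(D_x')\leq1$. Since $\Gamma$
is rainbow, each link lies in at most three of the sets $D_x$ and $D_x'$. By
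Lemma \ref{Lem-round}, there is a base $B\subseteq D$ with
$$
|B\cap D_x|\leq48d+6\leq54d\qquad\mbox{and}\qquad|B\cap D_x'|\leq7
\qquad\mbox{for all }x\in X.
$$
Let $\Gamma'$ be obtained from $\Gamma$ by deleting the arcs whose colours occur
in $B$. Let $H$ be the graph on $X$ underlying $B\cup\Gamma'$. Then $H$ is a
trimming, and (1) holds.

Each vertex is the tail of at most seven deleted arcs. Hence
$F_{\Gamma'}(I,N)\geq|I|>0$ for every test pair. If $I$ is a nonempty
independent set of $H$, then no arc of $\Gamma'$ escapes $(I,N_H(I))$. So this
is not a test pair, which means that $|N_H(I)|>s|I|=2d|I|$.
\end{proof}

It remains to show that $H$ is $t$-tough. Let $S\subseteq X$ be such that $H-S$
has at least two components. Call a component \emph{small} if it has fewer than
$d$ vertices, and \emph{large} otherwise.

Let $I$ consist of one vertex from each small component. Then $I$ is
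independent and $|N_H(I)|\leq|S|+d|I|$. By Claim \ref{Claim-H}(2), we have
$|I|\leq|S|/d$.

Now let $Q$ be the vertex set of a large component. By Claim \ref{Claim-H}(2),
a vertex in another component has more than $2d$ neighbours, and none of them
is in $Q$. Thus $|X\setminus Q|\geq d$. Apply (\ref{Eq-rank}) to $Q$ and to
$X\setminus Q$. The number of edges of $B$ between these sets is at least
$$
r-\left(d|Q|-\binom{d+1}{2}\right)-\left(d(n-|Q|)-\binom{d+1}{2}\right)
=\binom{d+1}{2}>\frac{d^2}{2}.
$$
All these edges have an end in $S$, and at most $54d|S|$ edges of $B$ do. Hence
there are at most $108|S|/d$ large components.

Altogether, $H-S$ has at most $109|S|/d\leq|S|/t$ components. This proves
Theorem \ref{Thm-trim}. \qed

\section{Proofs of Theorem \ref{Thm-main} and Corollaries \ref{Cor-Hall} and \ref{Cor-paths}}

Theorem \ref{Thm-main} is obtained by lifting a Hamilton cycle from a trimming.
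Both corollaries then rest on one observation. If $S$ consists of one vertex of
$X$ from each component of $G-W$ that meets $X$, then
\begin{equation}\label{Eq-reps}
|S|=\omega_X(G-W)\qquad\mbox{and}\qquad N^2(S)\subseteq W.
\end{equation}

\smallskip\noindent{\bf Proof of Theorem \ref{Thm-main}.}
Let $t_0\geq1$ be as in Theorem \ref{Thm-Chvatal}, and let $\tau_0$ be the
integer $\tau$ obtained in the proof of Theorem \ref{Thm-trim} for $t=t_0$. Let
$G$ be $\tau_0$-tough on $X$. If $|X|=2$, then the two vertices of $X$ have at
least $2\tau_0$ common neighbours, so they lie on a $4$-cycle. If $|X|\geq3$,
then $G$ has a $t_0$-tough trimming $H$, and $H$ has a Hamilton cycle by Theorem
\ref{Thm-Chvatal}. The edges of this cycle are assigned distinct common
neighbours in $Y$. Inserting these vertices gives a cycle of $G$ that contains
$X$. \qed

\smallskip\noindent{\bf Proof of Corollary \ref{Cor-Hall}.}
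Let $A\subseteq X$ with $|A|\geq2$. The graph $G'=G[A\cup Y]$ inherits the
hypothesis. If $\omega_A(G'-W)\geq2$, then (\ref{Eq-reps}), applied to $G'$,
gives $|W|\geq|N^2(S)|\geq\tau_0\,\omega_A(G'-W)$. So $G'$ is $\tau_0$-tough on
$A$. By Theorem \ref{Thm-main}, it has a cycle $C$ with $V(C)\cap X=A$, and this
cycle has length $2|A|$. \qed

\smallskip\noindent{\bf Proof of Corollary \ref{Cor-paths}.}
Deleting $W$ from $p(G)$ disjoint paths that cover $X$ leaves at most
$p(G)+|W|$ paths. This gives the lower bound.

For the upper bound, let $z=\max_W(\tau_0\,\omega_X(G-W)-|W|)$. Taking
$W=\emptyset$ shows that $z\geq1$, so we may assume that $|X|\geq2$. Form $G'$
by adding to $Y$ a set of $z$ new vertices, each adjacent to all of $X$. If
$\omega_X(G'-W')\geq2$, then $W'$ contains all the new vertices. With
$W=W'\cap V(G)$, we have
$$
|W'|=|W|+z\geq\tau_0\,\omega_X(G-W)=\tau_0\,\omega_X(G'-W').
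$$
By Theorem \ref{Thm-main}, $G'$ has a cycle containing $X$. Delete the new
vertices from this cycle, or delete one edge if it has no new vertex. What
remains is a family of at most $z$ disjoint paths of $G$ that cover $X$. Hence
$p(G)\leq z$. The last assertion follows from (\ref{Eq-reps}). \qed

\end{document}
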